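# A short proof of the Krylov–Wang formula for nilpotent cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov and Wang extended Hesselink's formula for the graded character of the nilpotent cone to three further families of representations. Their proof first establishes cofreeness, family by family. We prove their full theorem from the Borel–Weil–Bott theorem, one Koszul complex and two short weight estimates. No cofreeness theorem is used and no ring of $G$-invariants is computed.

## 1. The theorem

Let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$. Fix positive roots. Let $\Lambda_+$ be the set of dominant weights, and let $\rho,\rho^\vee$ be the half-sums of the positive roots and coroots. The *height* of a weight $\mu$ is $\langle\mu,\rho^\vee\rangle$. Put
$$\chi_\mu=\frac{\sum_{w\in W}(-1)^{\ell(w)}t^{w(\mu+\rho)}}{\sum_{w\in W}(-1)^{\ell(w)}t^{w\rho}}.$$
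For $\mu\in\Lambda_+$ this is the character of the simple module $L_\mu$.

Let $V=\bigoplus_kV_k$ be a finite-dimensional $G$-module, decomposed into submodules, and choose a weight basis of each $V_k$. Let $S$ be the multiset of weights of $V$, and let $S_+$ and $S_0$ be its parts of positive and of zero height. For a multiset $I$ of weights write $\sigma(I)=\sum_{\alpha\in I}\alpha$.

The ring $A=\mathbb C[V]=\mathbb C[x_\alpha:\alpha\in S]$ is multigraded. A coordinate $x_\alpha$ on $V_k$ has weight $-\alpha$, and its multidegree is recorded by the variable $q_\alpha=q_k$. The nilpotent cone is the scheme with coordinate ring $\mathbb C[\mathcal N_V]=A/A^G_+A$.

Let $J\subset A$ be the ideal generated by

* the variables $x_\alpha$ with $\alpha\in S_+$, and
* the nonconstant monomials of weight zero in the variables $x_\alpha$ with $\alpha\in S_0$.

Put $M=A/J$, and let $\mathcal P_{\mathbf q}(\mu)$ be the multigraded dimension of the weight space $M[\mu]$. The exponent vectors of the monomials outside $J$ are exactly the "weakly negative functions" of [KW], so $\mathcal P_{\mathbf q}$ is the partition function defined there. As in [KW], $V$ is *Hesselink-type* if
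$$X_V=\sum_{I\subset S_+}\chi_{-\sigma(I)}\prod_{\alpha\in I}(-q_\alpha)$$
is a $\mathbb Z[\mathbf q]$-multiple of the trivial character.

An *extended quiver* describes a representation of a product of copies of $\mathfrak{sl}_2$, one copy for each vertex. The representation has a summand

* $\mathbb C^2_v$ for each framing at $v$, and $\operatorname{Sym}^2\mathbb C^2_v$ for each loop at $v$;
* $\mathbb C^2_u\otimes\mathbb C^2_v$ for each edge between distinct vertices $u,v$;
* $\mathbb C^2_u\otimes\mathbb C^2_v\otimes\mathbb C^2_z$ for each hyperedge on distinct vertices $u,v,z$.

The *basic* extended quivers are a bare vertex, a vertex with one framing, a path with a framing at each end, a cycle, and a single hyperedge. Here a one-vertex path carries two framings, and a cycle of length one is a loop. An extended quiver has *trivial type* if it arises from a disjoint union of basic ones by repeatedly attaching a leaf, that is, a new vertex joined by one edge to an old vertex.

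**Theorem 1** (Krylov–Wang [KW, Theorem 1.4]). *Let $V$ be one of the following:*

1. *the adjoint representation of $G$;*
2. *$\bigoplus_{k\in\mathbb Z/l}\operatorname{Hom}(K_k,K_{k+1})$ for $G=\prod_kGL(K_k)$, where all $K_k$ have the same dimension;*
3. *$\operatorname{Hom}(K_1,K_2)\oplus\operatorname{Hom}(K_2,K_1)$ for $G=GL(K_1)\times GL(K_2)$, in any dimensions;*
4. *the representation of an extended quiver of trivial type, plus any number of trivial summands.*

*Then $V$ is Hesselink-type, and*
$$\operatorname{ch}_{\mathbf q}\mathbb C[\mathcal N_V]=\sum_{\lambda\in\Lambda_+}\ \sum_{w\in W}(-1)^{\ell(w)}\,\mathcal P_{\mathbf q}\big(w(\lambda+\rho)-\rho\big)\,\chi_\lambda. \tag{1}$$

### Previous work

Case 1 is Hesselink's theorem [H2]. To my knowledge, the only previous proof of the whole theorem is the one in [KW].

That proof needs to know that $V$ is *cofree*, meaning that $A$ is free over $A^G$. For this it uses theorems of Kostant [K2], Vinberg [V] and Littelmann [L], together with computations of invariants for paths, cycles and leaves. It verifies the Hesselink-type property separately in each family, using an identity of Macdonald in case 1 and inductions in cases 3 and 4. Its general criterion also requires a second freeness property, over the torus invariants. That property fails for the cycles in case 4, which need their own generating-function calculation.

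### What is new

Call a weight $\mu$ *admissible* if $\mu+\rho$ is singular (orthogonal to some coroot) or lies in $W\rho$. We deduce all four cases from one criterion, whose hypothesis involves only the multiset $S$.

Let $B\supset T$ be the Borel subgroup with the **negative** roots. For a $B$-module $E$ write $H^i(E)=H^i(G/B,\,G\times^BE)$. For graded modules, cohomology is taken degree by degree.

**Theorem 2.** *Suppose that the least common multiple of every set of minimal monomial generators of $J$ has admissible weight. Then*
$$H^0(M)\cong\mathbb C[\mathcal N_V]\ \text{ as multigraded $G$-algebras},\qquad H^i(M)=0\quad(i>0).$$
*Moreover, $V$ is Hesselink-type and* (1) *holds.*

Theorem 2 has neither freeness hypothesis, and it covers the cycles. Its hypothesis is checked by a single inequality (Lemma 4) in cases 1, 3 and 4, and by a coordinate bound in case 2. None of the cofreeness results, inductions over families, or generating-function identities listed above is needed. Cofreeness follows as a by-product (Section 4).

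**Credit for the methods.** Hesselink [H1] combined a Koszul complex with Bott's theorem for the adjoint representation, where Theorem 2 is classical; see also [VX, §§4–5]. Section 2 carries this method from a linear subspace to the monomial ideal $J$. Reading sums like (1) as Euler characteristics is standard [P2, §3], and [KW, §5.1] reads $X_V$ in this way. Lemma 4 adapts the half-sum arguments used for spin modules [K1, P1]. The height comparison behind (3) and the bound in case 2 appear in [KW, Lemma 2.3 and Proposition 3.1]. Both are proved again here.

## 2. Proof of Theorem 2

### Standard facts

Besides basic homological algebra and complete reducibility, we use two results.

* **Borel–Weil–Bott** ([J, II.5.5]; see [D] for a short proof). If $\mu+\rho$ is singular, then $H^*(\mathbb C_\mu)=0$. If $\mu+\rho=w(\lambda+\rho)$ with $\lambda\in\Lambda_+$, then $H^*(\mathbb C_\mu)$ is $L_\lambda$, placed in degree $\ell(w)$.
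* **The tensor identity** [J, I.3.6 and I.4.8]. For a $G$-module $L$ we have $L\otimes H^i(E)\cong H^i(L\otimes E)$. Explicitly, $H^0(E)$ is the space of regular maps $f:G\to E$ with $f(gb)=b^{-1}f(g)$, and for $i=0$ the isomorphism sends $u\otimes f$ to the map $g\mapsto g^{-1}u\otimes f(g)$.

Filtering a finite-dimensional $B$-module $E$ with one-dimensional quotients gives three consequences of Bott's theorem.

**(a)** If all weights of $E$ are admissible, then $G$ acts trivially on $H^*(E)$.

**(b)** If no weight $\mu$ of $E$ has $\mu+\rho\in W\rho$, then $H^*(E)^G=0$.

**(c)** The multiplicity of $L_\lambda$ in $\sum_i(-1)^iH^i(E)$ is $\sum_w(-1)^{\ell(w)}\dim E[w(\lambda+\rho)-\rho]$.

We also need a familiar consequence of Taylor's resolution [T], which has a quick direct proof.

**Lemma 3.** *For monomials $m_1,\dots,m_r$, every weight of $\operatorname{Tor}^A_*(\mathbb C,A/(m_1,\dots,m_r))$ is the weight of the least common multiple of some subset of the $m_i$.*

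*Proof.* This is clear for $r=0$, the empty lcm being $1$. For $r>0$ put $m_i'=\operatorname{lcm}(m_i,m_r)/m_r$. Apply induction and the long exact Tor sequence to
$$0\to A/(m'_1,\dots,m'_{r-1})\xrightarrow{\ m_r\ }A/(m_1,\dots,m_{r-1})\to A/(m_1,\dots,m_r)\to0,$$
noting that $m_r\cdot\operatorname{lcm}_{i\in I}m_i'=\operatorname{lcm}_{i\in I\cup\{r\}}m_i$. ∎

### The argument

The idea is that the cohomology of $M$ contains no invariants except the constants, whereas the cohomology of its Tor groups contains only invariants.

**Step 1: the cohomology of $M$.** A monomial whose weight has negative height is divisible by some $x_\alpha$ with $\alpha\in S_+$, so it lies in $J$. The generators of $J$ have height at most $0$, and the unipotent radical of $B$ changes them by terms of strictly smaller height. Hence $J$ is $B$-stable, and $M$ is a $B$-module.

Let $M_n$ be the part of $M$ of total degree $n$. For $n>0$, the definition of $J$ shows that the weights of $M_n$ are nonzero and have height at least $0$. On the other hand, $w\rho-\rho$ is zero or has negative height. Bott's theorem and (b) therefore give
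$$H^0(M_0)=\mathbb C,\qquad H^i(M_0)=0\quad(i>0), \tag{2}$$
$$H^*(M_n)^G=0\quad(n>0). \tag{3}$$

**Step 2: the Koszul complex.** Let $C_p=\bigwedge^pV^*\otimes M$ be the Koszul complex of the $A$-module $M$, with cycles $Z_p$ and boundaries $D_p$. It is a finite complex of graded $B$-modules, and $Z_p/D_p=\operatorname{Tor}^A_p(\mathbb C,M)$.

Write $\bar H^i(E)=H^i(E)/H^i(E)^G$. By complete reducibility, the functors $\bar H^i$ also have long exact sequences. The hypothesis, Lemma 3 and (a) give $\bar H^*(Z_p/D_p)=0$, so $\bar H^i(D_p)\cong\bar H^i(Z_p)$. Thus $0\to Z_{p+1}\to C_{p+1}\to D_p\to0$ yields exact sequences
$$\bar H^i(C_{p+1})\longrightarrow\bar H^i(Z_p)\longrightarrow\bar H^{i+1}(Z_{p+1}). \tag{4}$$

Let $d$ be the largest integer with $H^d(M)\ne0$, so that $0\le d\le\dim G/B$. For $i>d$, the first term of (4) vanishes by the tensor identity. We then have injections
$$\bar H^i(Z_p)\hookrightarrow\bar H^{i+1}(Z_{p+1})\hookrightarrow\bar H^{i+2}(Z_{p+2})\hookrightarrow\cdots.$$
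The complex is finite, so $\bar H^i(Z_p)=0$ for all $i>d$ and all $p$. Taking $i=d$ in (4), we conclude:
$$G\text{ acts trivially on the cokernel of }H^d(C_{p+1})\to H^d(Z_p)\text{ for every }p\ge0. \tag{5}$$

**Step 3: take $p=0$.** Here $Z_0=M$. By (3) and (5), the map
$$V^*\otimes H^d(M_{n-1})\longrightarrow H^d(M_n) \tag{6}$$
is surjective for every $n>0$. If $d>0$, then (2) and induction on $n$ give $H^d(M)=0$, a contradiction. Hence $d=0$, which is the asserted vanishing.

Put $N=H^0(M)$. There is a homomorphism of multigraded $G$-algebras
$$A\to N,\qquad a\mapsto\big(g\mapsto g^{-1}a \bmod J\big).$$
By the explicit form of the tensor identity, $H^0(C_\bullet)$ is the Koszul complex $\bigwedge^\bullet V^*\otimes N$ of the $A$-module $N$. In particular, (6) is multiplication. So $A\to N$ is onto, and $N=A/\mathfrak a$ for a $G$-stable graded ideal $\mathfrak a\subset A_+$.

**Step 4: take $p=1$.** Since $H^0$ is left exact, $H^0(Z_p)$ is the module of $p$-cycles in the Koszul complex of $N$. So (5) says:
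$$G\text{ acts trivially on }\operatorname{Tor}^A_p(\mathbb C,N)\text{ for every }p. \tag{7}$$
For $p=1$ this group is $\mathfrak a/A_+\mathfrak a$. By complete reducibility and the graded Nakayama lemma, $\mathfrak a$ is generated by invariants, so $\mathfrak a\subset A^G_+A$. Conversely, (3) gives $A^G_+\subset\mathfrak a$. Therefore $N=\mathbb C[\mathcal N_V]$.

Formula (1) is now (c), applied to each multigraded piece of $M$.

Finally, the $x_\alpha$ with $\alpha\in S_+$ are minimal generators of $J$. So $-\sigma(I)$ is admissible for every $I\subset S_+$, and $\chi_{-\sigma(I)}\in\{0,1,-1\}$. Thus $V$ is Hesselink-type. ∎

## 3. Proof of Theorem 1

We verify the hypothesis of Theorem 2. Inclusions of multisets respect multiplicities, and $\sqcup$ adds multiplicities.

**Lemma 4.** *Let $P$ be a multiset with $S_+\subset P\subset S_+\sqcup S_0$ and $P\sqcup(-P)\subset S$. Suppose that $\delta=2\rho-\sigma(P)$ is dominant, and that $P=S_+$ or $G$ is semisimple. Then $-\sigma(I)$ is admissible for every $I\subset P$.*

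*Proof.* Suppose that $\rho-\sigma(I)$ is not singular. Write $w(\rho-\sigma(I))=\rho+\lambda$ with $w\in W$ and $\lambda$ dominant. We must show that $\lambda=0$.

Since $S$ is $W$-stable, $Q=w\big((P\setminus I)\sqcup(-I)\big)$ is a submultiset of $S$, and $|Q|=|P|$. Substituting $2\rho=\delta+\sigma(P)$ gives
$$2\lambda=(w\delta-\delta)+\big(\sigma(Q)-\sigma(P)\big).$$
The left side has height at least $0$. The first bracket has height at most $0$, because $\delta-w\delta$ is a nonnegative combination of positive roots. The second bracket has height at most $0$, because $P$ contains all members of $S$ of positive height and none of negative height. So all three heights are zero.

If $G$ is semisimple, a dominant weight of height zero is $0$, and we are done. If $P=S_+$, the vanishing of the heights forces $w\delta=\delta$ and $Q\supset S_+$. Then $Q=P$ by cardinality, so again $\lambda=0$. ∎

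### The generators of $J$

In all four cases, every nonzero member of $S_0$ is a difference $e'-e$ of two standard basis weights. Draw it as an arrow $e\to e'$, and count each zero weight as a directed cycle of length one.

A nonempty multiset of arrows with sum zero enters each vertex as often as it leaves it, so it contains a simple directed cycle. Hence the minimal monomial generators of $J$ are the $x_\alpha$ with $\alpha\in S_+$, together with the products of the variables along simple directed cycles.

In cases 1–3 these cycles will be disjoint. The generators are then pairwise coprime, and the cycles have weight zero. So in those cases it suffices to show that $-\sigma(I)$ is admissible for all $I\subset S_+$.

### Case 1

Here $S_0$ consists of zero weights, and $S_+$ is the set of positive roots. Apply Lemma 4 with $P=S_+$ and $\delta=0$.

### Case 2

Let $n=\dim K_k$. The weights are $e_i^{k+1}-e_j^k$ for $1\le i,j\le n$, of height $j-i$. So $S_0$ consists of $n$ disjoint directed cycles.

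The $e_i^k$-coordinate of $\rho$ is $(n+1)/2-i$. Subtracting $\sigma(I)$, for $I\subset S_+$, changes it by an integer between $-(n-i)$ and $i-1$. Thus every coordinate of $\rho-\sigma(I)$ lies in the $n$-element set
$$Y_n=\Big\{\tfrac{n-1}2,\tfrac{n-3}2,\dots,-\tfrac{n-1}2\Big\}.$$
If two coordinates with the same $k$ agree, then $\rho-\sigma(I)$ is singular. Otherwise, for each $k$ the coordinates form a permutation of $Y_n$, so $\rho-\sigma(I)\in W\rho$.

### Case 3

Let the dimensions be $m$ and $n$. Index the standard weights of the two factors by their heights, as $e_a$ for $a\in Y_m$ and $f_b$ for $b\in Y_n$. Then
$$\rho=\sum_a a\,e_a+\sum_b b\,f_b,\qquad S=\{\pm(e_a-f_b)\}.$$
So $S_0$ consists of the disjoint 2-cycles $\pm(e_a-f_a)$ with $a\in Y_m\cap Y_n$.

Take $P=S_+$; clearly $P\sqcup(-P)\subset S$. The $e_a$-coordinate of $\delta$ is
$$2a-\sum_{b\in Y_n}\operatorname{sgn}(a-b),\qquad\text{where }\operatorname{sgn}0=0.$$
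The numbers $b$ are spaced one apart, so the sum increases by at most $2$ when $a$ increases by $1$. The coordinate is therefore nondecreasing in $a$. The same holds for the $f_b$-coordinates by symmetry. So $\delta$ is dominant, and Lemma 4 applies.

### Case 4

Let $e_v$ be the fundamental weight at the vertex $v$, so that $\rho=\sum_ve_v$. The nonzero members of $S_0$ are the two opposite arrows $\pm(e_v-e_u)$ on each edge $uv$. Apart from zero weights, the simple directed cycles are

* the pair of arrows on a single edge, and
* the two ways around each basic cycle of length at least two.

Fix a set of minimal generators of $J$. They are squarefree, so their lcm is the product of the variables occurring in them. When we compute its weight, the two arrows on an edge cancel if both occur. If both ways around a basic cycle were chosen, all its arrows cancel. So the surviving arrows lie on basic cycles, and on each basic cycle they all point the same way around.

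Orient each basic cycle cyclically, in agreement with its surviving arrows. Orient each edge that was attached with a leaf towards its new vertex. Leave the edges of the basic paths unoriented. Let $P$ consist of $S_+$ and the arrow $e_v-e_u$ of each oriented edge $u\to v$.

By construction, the weight of our lcm is $-\sigma(I)$ for some $I\subset P$. Also $P\sqcup(-P)\subset S$, since this holds in each summand of $V$. The nontrivial summands contribute to $\sigma(P)$ as follows.

| Summand | Members of $P$ | Sum |
|---|---|---|
| framing at $v$ | $e_v$ | $e_v$ |
| unoriented edge $uv$ | $e_u+e_v$ | $e_u+e_v$ |
| oriented edge $u\to v$ | $e_v+e_u,\ e_v-e_u$ | $2e_v$ |
| loop at $v$ | $2e_v$ | $2e_v$ |
| hyperedge $uvz$ | $\pm e_u\pm e_v\pm e_z$ with at most one minus sign | $2(e_u+e_v+e_z)$ |

Every vertex receives a total of at most $2$. Indeed, a vertex of a basic path receives $1$ from each side. A vertex of a basic cycle or hyperedge receives $2$, and so does a vertex attached as a leaf. A bare or singly framed basic vertex receives $0$ or $1$. Attaching a leaf adds nothing to the old vertices.

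So $\delta=2\rho-\sigma(P)$ is dominant. As $G$ is semisimple, Lemma 4 applies. This completes the proof of Theorem 1. ∎

## 4. Cofreeness as a consequence

The following corollary is not needed for Theorem 1. It recovers the cofreeness statements that [KW] uses as input.

**Corollary 5.** *Under the hypothesis of Theorem 2, and hence in all four cases of Theorem 1, $A$ is free over $A^G$.*

*Proof.* Let $F_\bullet$ be the minimal $G$-equivariant graded free resolution of $N$ over $A$, so that $F_p=A\otimes\operatorname{Tor}_p^A(\mathbb C,N)$. By (7), each $F_p$ has a basis of invariants. Hence $F_\bullet^G$ is a free resolution of $N^G=\mathbb C$ over $A^G$, and $A\otimes_{A^G}F_\bullet^G=F_\bullet$. It follows that $\operatorname{Tor}_1^{A^G}(A,\mathbb C)=0$. A nonnegatively graded $A^G$-module with this property is free. ∎
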